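\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmax}{\lambda_{\max}}
\newcommand{\HS}{\mathrm{HS}}

\title{The largest eigenvalue of Wigner matrices with non-symmetrically distributed entries: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the largest eigenvalue of an $N\times N$ Wigner matrix with bounded centered entries of variance $\sigma^2$ lies within $N^{-2/3+\varepsilon}$ of $2\sigma$ with high probability, whether or not the law of the entries is symmetric. This contains the bound $2\sigma+o(N^{-6/11+\varepsilon})$ of S.~P\'ech\'e and A.~Soshnikov (2007). The exponent $2/3$ is due to L.~Erd\H{o}s, H.-T.~Yau and J.~Yin (2012), who derived it from the local semicircle law. Our proof needs neither that law nor any counting of paths. It applies the Schur complement formula at a random real point to the right of the spectrum.
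\end{abstract}

\section{Model}

Let $\mu$ be a probability distribution on an interval $[-K,K]$ with
\begin{equation}\label{model}
\int x\,d\mu=0,\qquad \int x^2\,d\mu=\sigma^2>0 .
\end{equation}
Nothing is assumed about its third moment. Take independent random variables $a_{ij}$, $1\le i\le j\le N$, with law $\mu$, put $a_{ji}=a_{ij}$, and set
$$A_N=\frac1{\sqrt N}\,(a_{ij})_{i,j=1}^N .$$
Our aim is to locate the largest eigenvalue $\lmax$ of $A_N$ by elementary means. Throughout, $\tr=N^{-1}\Tr$, also for matrices of size $N-1$. We write $\|\cdot\|$ for the spectral norm and $\|\cdot\|_{\HS}$ for the Hilbert--Schmidt norm.

\subsection{Results}

\begin{theo}\label{main}
For all $\varepsilon,D>0$ and all sufficiently large $N$,
\begin{equation}\label{bound}
\Prob\left(|\lmax-2\sigma|>N^{-2/3+\varepsilon}\right)\le N^{-D}.
\end{equation}
In particular, $\lmax\le 2\sigma+o(N^{-6/11+\varepsilon})$ with probability tending to $1$.
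\end{theo}

\begin{remark}
Applying the theorem to $-A_N$ as well, one gets (\ref{bound}) for $\|A_N\|$. The proof carries over to Hermitian matrices on replacing transposes by adjoints.
\end{remark}

By scaling we may assume $\sigma=1$, and we write $A=A_N$. We deduce the theorem from an estimate on a smoothed version of $\lmax$. Fix a constant $\theta\in(0,1]$ and put $L=\theta N^{1/3}$. For a symmetric matrix $M$, the function $w\mapsto\tr(w-M)^{-2}$ decreases strictly from $\infty$ to $0$ on $(\lmax(M),\infty)$. So there is a unique number $z(M)$, which we call the \emph{soft edge} of $M$, such that
\begin{equation}\label{soft}
z(M)>\lmax(M),\qquad \tr\,(z(M)-M)^{-2}=L .
\end{equation}

\begin{prop}\label{key}
For all $\theta\in(0,1]$, all $\varepsilon,D>0$ and all sufficiently large $N$,
$$\Prob\left(|z(A)-2|>N^{-2/3+\varepsilon}\right)\le N^{-D}.$$
\end{prop}

The upper bound in Theorem \ref{main} is immediate, since $\lmax<z(A)$. For the lower bound, let $z$ and $z'$ be the soft edges of $A$ for $\theta=1$ and $\theta=1/4$, and let $d=z-\lmax$. Every eigenvalue $\lambda$ satisfies $z+d-\lambda\le2(z-\lambda)$. Hence $\tr(z+d-A)^{-2}\ge N^{1/3}/4$, that is, $z+d\le z'$. Thus $\lmax\ge2z-z'$, and Proposition \ref{key} applies to both $z$ and $z'$.

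The last assertion of Theorem \ref{main} is the main theorem of P\'ech\'e and Soshnikov \cite{PS1}; the corresponding lower bound on $\|A_N\|$ is in \cite{PS2}. It improved the error terms $N^{-1/6}\ln N$ of F\"uredi and Koml\'os \cite{FK} and $N^{-1/4}\ln N$ of Vu \cite{Vu}. These papers estimate traces of high powers of $A_N$ by counting closed paths. When $\mu$ is symmetric, path counting reaches the true scale $N^{-2/3}$ (\cite{SS}, \cite{So}, \cite{FS}).

For general $\mu$, the bound (\ref{bound}) is part of the rigidity theorem of Erd\H{o}s, Yau and Yin \cite{EYY}, so what is new here is the proof. The simplest earlier proofs we know, even for the exponent $6/11$, pass through the local semicircle law, whose derivation has been streamlined several times (\cite{EKYY}, \cite{CMS}, \cite{GNTT}, \cite{HKR}). In the exposition \cite{BK}, one first proves a weak local law, by a stability analysis of the self-consistent equation and a bootstrap in the complex spectral parameter. One then sharpens it with a fluctuation averaging theorem, and finally excludes outlying eigenvalues. Some recent methods avoid both paths and local laws, but they stop short of the exponent $6/11$. Tropp's comparison theorem \cite{Tr} gives the error $N^{-1/4}(\ln N)^{1/2}$, and the method of Mohanty and Rajaraman \cite{MR} gives the norm up to a constant factor.

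The proof below works at one real point and removes one row and column at a time. It has no bootstrap, no stability analysis and no estimate of off-diagonal resolvent entries, and it does not use even the global semicircle law. In exchange, it only locates the edge. It gives neither the local law nor the trace asymptotics that served as the tool in \cite{PS1}.

Several ingredients are borrowed. Evaluating the resolvent at a random real soft edge, and controlling the shift of that edge under a small update, is the idea of Srivastava and Vershynin \cite{SV}, who randomized the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Chafa\"{\i} and Tikhomirov \cite{CT} used it to find the limits of the extreme eigenvalues of sample covariance matrices. These works control the trace of the resolvent itself, and build the matrix up step by step. Fixing the trace of its square is the normalization of the $\ell_{1/2}$ regularizer of Allen-Zhu, Liao and Orecchia \cite{ALO}. Lemma \ref{avg} is a Stein-type moment argument, of the kind used by Chatterjee \cite{Ch} and, for resolvents, in \cite{GNTT}, \cite{LS} and \cite{HKR}. The step we have not seen elsewhere is to write both the self-consistent equation and its derivative at the point (\ref{soft}), and to solve them for that point.

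\subsection{Sketch of the proof}

Put
$$z=z(A),\qquad G=(z-A)^{-1},\qquad g=\tr G .$$
If fluctuations are ignored, the Schur complement formulas for $G_{ii}$ and $(G^2)_{ii}$ read
$$1/g\approx z-g,\qquad \tr G^2\approx g^2\,(1+\tr G^2).$$
Since $\tr G^2=L$ is large, the second relation forces $g\approx1$, and the first then gives $z\approx2$. The function $g+1/g$ is stationary at $g=1$, so an error $N^{-1/3}$ in $g$ costs only $N^{-2/3}$ in $z$. The fluctuations are governed by $\|G\|_{\HS}$. At a deterministic point this norm would have to be estimated. At the soft edge it is known by definition:
\begin{equation}\label{hs}
\|G\|\le\|G\|_{\HS}=\sqrt{NL}\le N^{2/3}.
\end{equation}
In Section 2 we show that $z$ and $g$ hardly move when a row and column are deleted. In Section 3 we use this to average out the fluctuations. We keep track of errors with the notation of \cite{EKY}.

\begin{definition}
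An event holds with \emph{overwhelming probability} if, for every $D>0$, it fails with probability at most $N^{-D}$ for all large $N$. We write $X\prec Y$, or $X=O_\prec(Y)$, if for every $\varepsilon>0$ the bound $|X|\le N^\varepsilon Y$ holds with overwhelming probability.
\end{definition}

Such estimates can be added and multiplied. All of ours are uniform in their indices, so by a union bound they hold for all indices at once and can be averaged.

Let $A^{(i)}$ be $A$ without its $i$th row and column, and let $x\in\mathbb R^{N-1}$ be the $i$th column of $A$ without its diagonal entry. Then $(x,A_{ii})$ is independent of $A^{(i)}$, and $\E\,xx^T=I/N$. We need two textbook estimates, whose proofs are recalled in the Appendix. The first is
\begin{equation}\label{net}
\Prob(\|A\|>8K)\le2e^{-N}.
\end{equation}
The second is a weak form of the Hanson--Wright inequality \cite{HW}: if the symmetric matrix $B$ is determined by $A^{(i)}$, then
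\begin{equation}\label{hw}
x^TBx-\tr B\prec N^{-1}\|B\|_{\HS}.
\end{equation}
Since $L\le(z-\lmax)^{-2}$, we have $z\le\lmax+L^{-1/2}$. So (\ref{net}) shows that, with overwhelming probability,
\begin{equation}\label{apriori}
\|A\|\le 8K\qquad\text{and}\qquad z\le8K+1 .
\end{equation}

\section{From the matrix to a minor}

\subsection{Removing a row and a column}

Fix $i$ and define
$$z_i=z(A^{(i)}),\qquad R=(z_i-A^{(i)})^{-1},\qquad g_i=\tr R,$$
$$\Delta=z-z_i,\qquad S=(z-A^{(i)})^{-1},\qquad q=1+x^TS^2x .$$
We omit the index $i$ from $x,R,\Delta,S,q$. The quantities in the first line are determined by $A^{(i)}$, and $R$ obeys the same bounds (\ref{hs}) as $G$. The matrix $S$ depends on $x$ through $z$. It is positive definite, because $z-A^{(i)}$ is a principal submatrix of $z-A$.

Block inversion, with the index $i$ placed last, gives
\begin{equation}\label{schur}
\frac1{G_{ii}}=z-A_{ii}-x^TSx,\qquad
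G=\begin{pmatrix}S&0\\0&0\end{pmatrix}+G_{ii}\,yy^T,\qquad y=\begin{pmatrix}Sx\\1\end{pmatrix}.
\end{equation}
Here $|y|^2=q$, and the $i$th column of $G$ is $G_{ii}y$. Therefore
\begin{align}
(G^2)_{ii}&=G_{ii}^2\,q,\label{id1}\\
\Tr G-\Tr S&=G_{ii}\,q,\label{id2}\\
\Tr G^2-\Tr S^2&=2G_{ii}\,x^TS^3x+G_{ii}^2\,q^2.\label{id3}
\end{align}
By (\ref{id3}), $\Tr S^2\le\Tr G^2=\Tr R^2$. Hence $\Delta\ge0$, and $0\le S\le R$ as quadratic forms. The matrices $R$ and $S$ commute and $R-S=\Delta RS$, so
\begin{equation}\label{order}
0\le R-S\le\Delta R^2,\qquad 2\Delta S^3\le R^2-S^2\le2\Delta R^3 .
\end{equation}

The fluctuations will be carried by the variables
$$\xi_i=A_{ii}+x^TRx-g_i,\qquad \zeta_i=L^{-1}x^TR^2x-1 .$$
Since $\tr R=g_i$ and $\tr R^2=L$, they satisfy
\begin{equation}\label{centered}
\E[\xi_i\mid A^{(i)}]=\E[\zeta_i\mid A^{(i)}]=0 .
\end{equation}

\begin{lemma}\label{quad}
\emph{(a)} We have $x^Tf(A^{(i)})x\prec\tr f(A^{(i)})$ for any function $f$ that is non-negative on the spectrum of $A^{(i)}$, even if $f$ depends on all of $A$.

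\emph{(b)} We have $\xi_i\prec N^{-1/3}$ and $\zeta_i\prec1$.

\emph{(c)} We have $x^TSx-\tr S\prec N^{-1/3}$.
\end{lemma}

\begin{proof}
Write $R=\sum_kr_ku_ku_k^T$, where $r_1\ge\dots\ge r_{N-1}>0$ and the $u_k$ are orthonormal eigenvectors of $A^{(i)}$, chosen as functions of $A^{(i)}$. Taking $B=u_ku_k^T$ in (\ref{hw}) gives $\max_k(u_k^Tx)^2\prec N^{-1}$, which implies (a).

The bound on $\zeta_i$ follows from (a). The bound on $\xi_i$ follows from (\ref{hw}) with $B=R$, since $\|R\|_{\HS}\le N^{2/3}$ and $|A_{ii}|\le KN^{-1/2}$.

For (c), put $t_0=0$ and $t_k=(1+\Delta r_k)^{-1}$, so that $t_0\le t_1\le\dots\le t_{N-1}\le1$. Then
$$S=\sum_kt_kr_ku_ku_k^T=\sum_{m=1}^{N-1}(t_m-t_{m-1})B_m,\qquad B_m=\sum_{k\ge m}r_ku_ku_k^T .$$
Thus $|x^TSx-\tr S|\le\max_m|x^TB_mx-\tr B_m|$. Each $B_m$ is determined by $A^{(i)}$ and has $\|B_m\|_{\HS}\le N^{2/3}$, so (\ref{hw}) applies.
\end{proof}

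\begin{lemma}\label{diag}
With overwhelming probability, $g+1/g\le8K+2$. Moreover $G_{ii}-g\prec N^{-1/3}$.
\end{lemma}

\begin{proof}
By (\ref{id1}), (\ref{id2}) and (\ref{hs}),
$$0\le g-\tr S=\frac{(G^2)_{ii}}{N\,G_{ii}}\le\frac{\|G\|}N\le N^{-1/3}.$$
So (\ref{schur}) and Lemma \ref{quad}(c) give $1/G_{ii}=z-g+O_\prec(N^{-1/3})$ for all $i$. As $g$ is the mean of the positive numbers $G_{ii}$, the number $1/g$ lies between the smallest and the largest of the $1/G_{ii}$. Hence also $1/g=z-g+O_\prec(N^{-1/3})$, and (\ref{apriori}) gives the first claim. Subtracting the two relations, we get $1/G_{ii}=1/g+O_\prec(N^{-1/3})$. By the first claim this can be inverted, which gives the second.
\end{proof}

In particular, with overwhelming probability $g$ and all the $G_{ii}$ lie between two positive constants. We use this below without further mention.

\subsection{The shift of the soft edge}

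\begin{lemma}\label{shift}
We have
$$z-z_i\prec N^{-1},\qquad \tr(R-S)\prec N^{-2/3},\qquad \tr(R^2-S^2)\prec1,\qquad g-g_i\prec N^{-2/3}.$$
\end{lemma}

\begin{proof}
Combining (\ref{order}), the equality $\Tr R^2=\Tr G^2$, (\ref{id3}) and Lemma \ref{quad}(a), we find
$$2N\Delta\,\tr S^3\le 2G_{ii}\,x^TS^3x+G_{ii}^2\,q^2\prec\tr S^3+1+(\tr S^2)^2 .$$
By (\ref{apriori}), the eigenvalues of $S$ are at least $(16K+1)^{-1}$ with overwhelming probability, so $1\prec\tr S^3$. By the Cauchy--Schwarz inequality and (\ref{id2}),
$$(\tr S^2)^2\le\tr S\,\tr S^3\le g\,\tr S^3\prec\tr S^3 .$$
Dividing by $\tr S^3$ leaves $\Delta\prec N^{-1}$. Now (\ref{order}) yields
$$\tr(R-S)\le\Delta L\prec N^{-2/3},\qquad \tr(R^2-S^2)\le2\Delta\|R\|L\prec1 .$$
Finally, $g-g_i=G_{ii}q/N-\tr(R-S)$ by (\ref{id2}), and $q\prec1+\tr S^2\le1+L$. This gives the last bound.
\end{proof}

\section{The averaging procedure and the proof of Proposition \ref{key}}

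\subsection{Two equations at the soft edge}

A bar denotes the average over $i$, as in $\bar\xi=N^{-1}\sum_i\xi_i$.

\begin{lemma}\label{two}
We have
\begin{align}
g^{-2}-1&=\bar\zeta+O_\prec(N^{-1/3}),\label{eqg}\\
z-2&=\frac{(g-1)^2}{g}+\bar\xi+O_\prec(N^{-2/3}).\label{eqz}
\end{align}
\end{lemma}

\begin{proof}
Both $R^2-S^2$ and $R-S$ are non-negative functions of $A^{(i)}$. So Lemmas \ref{quad}(a) and \ref{shift} give
$$x^T(R^2-S^2)x\prec1,\qquad x^T(R-S)x\prec N^{-2/3}.$$
The first bound shows that $q=L(1+\zeta_i)+O_\prec(1)$. We insert this in (\ref{id1}) and use Lemma \ref{diag} and $\zeta_i\prec1$:
$$L^{-1}(G^2)_{ii}=g^2(1+\zeta_i)+O_\prec(N^{-1/3}).$$
By (\ref{soft}), the left side has average $1$. Averaging and dividing by $g^2$ proves (\ref{eqg}).

The second bound, together with $g-g_i\prec N^{-2/3}$, turns (\ref{schur}) into
$$\frac1{G_{ii}}=z-g-\xi_i+O_\prec(N^{-2/3}).$$
On the other hand,
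$$\frac1{G_{ii}}=\frac1g-\frac{G_{ii}-g}{g^2}+\frac{(G_{ii}-g)^2}{g^2G_{ii}} .$$
The middle term on the right has average zero, and the last one is $O_\prec(N^{-2/3})$ by Lemma \ref{diag}. Averaging gives $z=g+1/g+\bar\xi+O_\prec(N^{-2/3})$, which is (\ref{eqz}).
\end{proof}

\subsection{Averaging out the fluctuations}

It remains to remove $\bar\zeta$ and $\bar\xi$. One lemma serves for both.

\begin{lemma}\label{avg}
Let $a=N^{-\alpha}$ with $\alpha>0$ fixed. Let $X$, $X_i$, $Y_i$, $1\le i\le N$, be real random variables, bounded in absolute value by a fixed power of $N$. Suppose that $X_i$ is determined by $A^{(i)}$, that $\E[Y_i\mid A^{(i)}]=0$, and that
$$X-\bar Y\prec a,\qquad X-X_i\prec a,\qquad Y_i\,(X-X_i)\prec a^2 .$$
Then $X\prec a$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$ and an even integer $p\ge2$, and put $b=N^\varepsilon a$. Since $\E[Y_iX_i^{p-1}]=0$,
$$\E X^p=\E\Big[(X-\bar Y)X^{p-1}+\frac1N\sum_iY_i\big(X^{p-1}-X_i^{p-1}\big)\Big].$$
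By the hypotheses and the mean value theorem, with overwhelming probability the expression in square brackets is at most
$$b|X|^{p-1}+(p-1)\,b^2(|X|+b)^{p-2}\le\tfrac12X^p+C_pb^p .$$
That expression is always bounded by a power of $N$, so the exceptional event contributes at most $b^p$ for large $N$. Hence $\E X^p\le2(C_p+1)b^p$. Markov's inequality gives
$$\Prob(|X|>N^{2\varepsilon}a)\le2(C_p+1)N^{-p\varepsilon},$$
and $\varepsilon$ and $p$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We always have $\|A\|\le K\sqrt N$ and $|x|\le K$. So for large $N$ we have $|z|,|z_i|\le K\sqrt N+1$, and the eigenvalues of $G$ and $R$ lie between $(2K\sqrt N+1)^{-1}$ and $N^{2/3}$. All the variables below are therefore bounded by a fixed power of $N$. The centering required in Lemma \ref{avg} is (\ref{centered}).

First take
$$X=g^{-2}-1,\qquad X_i=g_i^{-2}-1,\qquad Y_i=\zeta_i,\qquad a=N^{-1/3}.$$
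Then $X-\bar Y\prec a$ by (\ref{eqg}), $X-X_i\prec N^{-2/3}=a^2$ by Lemmas \ref{diag} and \ref{shift}, and $Y_i\prec1$ by Lemma \ref{quad}(b). Lemma \ref{avg} gives $g^{-2}-1\prec N^{-1/3}$. As $g>0$, it follows that $g-1\prec N^{-1/3}$, and (\ref{eqz}) becomes
$$z-2=\bar\xi+O_\prec(N^{-2/3}).$$

Now take
$$X=z-2,\qquad X_i=z_i-2,\qquad Y_i=\xi_i,\qquad a=N^{-2/3}.$$
We have just shown that $X-\bar Y\prec a$. Also $X-X_i\prec N^{-1}$ by Lemma \ref{shift} and $Y_i\prec N^{-1/3}$ by Lemma \ref{quad}(b), so $Y_i(X-X_i)\prec N^{-4/3}=a^2$. Lemma \ref{avg} gives $z-2\prec N^{-2/3}$. This proves Proposition \ref{key}, and with it Theorem \ref{main}.
\end{proof}

\section{Appendix. The estimates (\ref{net}) and (\ref{hw})}

Both arguments are standard; see \cite[Appendix H]{BK} and \cite[Lemma B.26]{BS}.

For a unit vector $v$ we have $v^TAv=N^{-1/2}\sum_{i\le j}c_{ij}a_{ij}$ with $\sum c_{ij}^2\le2$. Hoeffding's inequality gives $\Prob(|v^TAv|>4K)\le2e^{-4N}$. The unit sphere has a $1/4$-net with at most $9^N$ points, and $\|A\|$ is at most twice the maximum of $|v^TAv|$ over this net. Since $9<e^3$, a union bound gives (\ref{net}).

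For (\ref{hw}), condition on $A^{(i)}$, so that $B$ is deterministic. Burkholder's and Minkowski's inequalities show that martingale differences $d_j$ satisfy $\|\sum_jd_j\|_{L^p}^2\le C_p\sum_j\|d_j\|_{L^p}^2$ for every $p\ge2$. In terms of the coordinates $x_j$ of $x$, the variable $x^TBx-\tr B$ is the sum of the martingale differences
$$d_j=B_{jj}\Big(x_j^2-\frac1N\Big)+2x_j\sum_{k<j}B_{jk}x_k .$$
Since $|x_j|\le KN^{-1/2}$, the same inequality applied to the inner sum gives $\|d_j\|_{L^p}^2\le C_{p,K}N^{-2}\sum_kB_{jk}^2$. Hence
$$\|x^TBx-\tr B\|_{L^p}\le C'_{p,K}\,N^{-1}\|B\|_{\HS}$$
for every $p\ge2$, and Markov's inequality gives (\ref{hw}), uniformly in $B$.

\begin{thebibliography}{99}

\bibitem{ALO} Z. Allen-Zhu, Z. Liao and L. Orecchia,
{\em Spectral sparsification and regret minimization beyond matrix multiplicative updates.}
Proceedings of STOC 2015, 237--245.

\bibitem{BS} Z.D. Bai and J.W. Silverstein,
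{\em Spectral Analysis of Large Dimensional Random Matrices.}
Second edition, Springer (2010).

\bibitem{BSS} J. Batson, D.A. Spielman and N. Srivastava,
{\em Twice-Ramanujan sparsifiers.}
SIAM J. Comput. \textbf{41} (2012), 1704--1721.

\bibitem{BK} F. Benaych-Georges and A. Knowles,
{\em Lectures on the local semicircle law for Wigner matrices.}
arXiv:1601.04055 (2016).

\bibitem{CMS} C. Cacciapuoti, A. Maltsev and B. Schlein,
{\em Bounds for the Stieltjes transform and the density of states of Wigner matrices.}
Probab. Theory Related Fields \textbf{163} (2015), 1--59.

\bibitem{CT} D. Chafa\"{\i} and K. Tikhomirov,
{\em On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence.}
Probab. Theory Related Fields \textbf{170} (2018), 847--889.

\bibitem{Ch} S. Chatterjee,
{\em Stein's method for concentration inequalities.}
Probab. Theory Related Fields \textbf{138} (2007), 305--321.

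\bibitem{EKY} L. Erd\H{o}s, A. Knowles and H.-T. Yau,
{\em Averaging fluctuations in resolvents of random band matrices.}
Ann. Henri Poincar\'e \textbf{14} (2013), 1837--1926.

\bibitem{EKYY} L. Erd\H{o}s, A. Knowles, H.-T. Yau and J. Yin,
{\em The local semicircle law for a general class of random matrices.}
Electron. J. Probab. \textbf{18} (2013), no. 59.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin,
{\em Rigidity of eigenvalues of generalized Wigner matrices.}
Adv. Math. \textbf{229} (2012), 1435--1515.

\bibitem{FS} O.N. Feldheim and S. Sodin,
{\em A universality result for the smallest eigenvalues of certain sample covariance matrices.}
Geom. Funct. Anal. \textbf{20} (2010), 88--123.

\bibitem{FK} Z. F\"uredi and J. Koml\'os,
{\em The eigenvalues of random symmetric matrices.}
Combinatorica \textbf{1} (1981), 233--241.

\bibitem{GNTT} F. G\"otze, A. Naumov, A. Tikhomirov and D. Timushev,
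{\em On the local semicircular law for Wigner ensembles.}
Bernoulli \textbf{24} (2018), 2358--2400.

\bibitem{HW} D.L. Hanson and F.T. Wright,
{\em A bound on tail probabilities for quadratic forms in independent random variables.}
Ann. Math. Statist. \textbf{42} (1971), 1079--1083.

\bibitem{HKR} Y. He, A. Knowles and R. Rosenthal,
{\em Isotropic self-consistent equations for mean-field random matrices.}
Probab. Theory Related Fields \textbf{171} (2018), 203--249.

\bibitem{LS} J.O. Lee and K. Schnelli,
{\em Local law and Tracy--Widom limit for sparse random matrices.}
Probab. Theory Related Fields \textbf{171} (2018), 543--616.

\bibitem{MR} S. Mohanty and A. Rajaraman,
{\em Eigenvalue bounds for random matrices via zerofreeness.}
arXiv:2509.25471 (2025).

\bibitem{PS1} S. P\'ech\'e and A. Soshnikov,
{\em Wigner random matrices with non-symmetrically distributed entries.}
J. Stat. Phys. \textbf{129} (2007), 857--884; arXiv:math/0702035.

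\bibitem{PS2} S. P\'ech\'e and A. Soshnikov,
{\em On the lower bound of the spectral norm of symmetric random matrices with independent entries.}
Electron. Commun. Probab. \textbf{13} (2008), 280--290.

\bibitem{SS} Ya. Sinai and A. Soshnikov,
{\em A refinement of Wigner's semicircle law in a neighborhood of the spectrum edge for random symmetric matrices.}
Funct. Anal. Appl. \textbf{32} (1998), 114--131.

\bibitem{So} A. Soshnikov,
{\em Universality at the edge of the spectrum in Wigner random matrices.}
Commun. Math. Phys. \textbf{207} (1999), 697--733.

\bibitem{SV} N. Srivastava and R. Vershynin,
{\em Covariance estimation for distributions with $2+\varepsilon$ moments.}
Ann. Probab. \textbf{41} (2013), 3081--3111.

\bibitem{Tr} J.A. Tropp,
{\em Comparison theorems for the extreme eigenvalues of a random symmetric matrix.}
arXiv:2603.04365 (2026).

\bibitem{Vu} V.H. Vu,
{\em Spectral norm of random matrices.}
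Proceedings of STOC 2005, 423--430.

\end{thebibliography}
\end{document}
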